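\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}}
\renewcommand{\Im}{\mathop{\mathrm{Im}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\title{A short proof of the classification of invariant $G_2$-instantons on Aloff--Wallach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ball and Oliveira determined the invariant $G_2$-instantons with gauge group $U(1)$ or $SO(3)$ on the Aloff--Wallach spaces $X_{k,l}$ with nonzero isotropy weights, by a computation divided into seven cases. We give a proof without that division. Since no two of the three weights are opposite, an invariant connection can be taken to send all three root vectors into a single root space of $\mathfrak{sl}_2$. The commutators coupling them then vanish, and the instanton equation becomes an eigenvalue condition together with one real equation. The classification, and the merging of irreducible instantons into an obstructed reducible one, can be read off from these.
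\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The $G_2$-instanton equation is a $7$-dimensional relative of anti-self-duality. Any attempt to count its solutions, as proposed in \cite{DT,DS}, has to deal with solutions that appear and disappear when the $G_2$-structure moves. Ball and Oliveira \cite{BO} exhibited this behaviour on the Aloff--Wallach spaces, where they classified the invariant solutions for all homogeneous coclosed structures. Their instantons have since appeared as limits at infinity of $Spin(7)$-instantons in the work of Chi and Sol\'e-Farr\'e \cite{CS}. The purpose of this note is to derive the classification from three brackets in $\mathfrak{sl}_3$.

\subsection{Preliminaries}

Let $\varphi$ be a $G_2$-structure on a closed $7$-manifold and $\psi=\ast\varphi$. The structure is \emph{coclosed} if $d\psi=0$, and a connection $\nabla$ is a \emph{$G_2$-instanton} if $F_\nabla\wedge\psi=0$. We call an $SO(3)$-connection \emph{irreducible} if its holonomy group is $SO(3)$, and \emph{reducible} if its holonomy lies in a circle. Each $SO(3)$-connection met below is one or the other.

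As in \cite{BO}, an instanton is \emph{obstructed} if the operator $(b,f)\mapsto \ast(d_\nabla b\wedge\psi)-d_\nabla f$ has a cokernel. Here $b$ is a $1$-form and $f$ a $0$-form, both with values in the adjoint bundle. When $d\psi=0$, Stokes' theorem identifies the cokernel with the space of $1$-forms $a$ satisfying
\begin{equation}\label{eq:coker}
d_\nabla a\wedge\psi=0,\qquad d_\nabla^*a=0 .
\end{equation}

\subsection{Summary of the main results}

Fix coprime integers $k,l$ and put $m=-k-l$. The Aloff--Wallach space $X_{k,l}$ is the quotient of $SU(3)$ by the circle $\diag(e^{ikt},e^{ilt},e^{imt})$. The words \emph{homogeneous} and \emph{invariant} refer to the action of $SU(3)$. Until section \ref{ss:X11} we assume that $k,l,m$ are distinct. This leaves out only $X_{1,1}$ and its images under the Weyl group, which are also left out of the theorems of \cite{BO} reproved here.\footnote{The hypothesis $k\neq 2l$ printed there should read $k\neq-2l$. All our comparisons are with the arXiv version of October 2016.}

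The homogeneous coclosed $G_2$-structures form a $4$-dimensional family $\mathcal C$, described in section \ref{ss:geometry}. The first result of Ball and Oliveira concerns circle bundles, and theorem \ref{thm:abelian} is its detailed form.

\begin{theorem}\label{thm:intro1}
For generic $\varphi\in\mathcal C$, each homogeneous circle bundle carries exactly one invariant $G_2$-instanton. For some $\varphi\in\mathcal C$, each carries a $1$-parameter family of them.
\end{theorem}

The homogeneous $SO(3)$-bundles are the bundles $P_n$, $n\in\mathbb Z$, of section \ref{ss:connections}, and $P_n\cong P_{-n}$ as homogeneous bundles. The main result of \cite{BO} involves three functions $\sigma_j:\mathcal C\to\mathbb R$, given in \eqref{eq:sigma}. It follows from theorems \ref{thm:nonabelian} and \ref{thm:merge}, which also give the instantons explicitly.

\begin{theorem}\label{thm:intro2}
Let $\varphi$ be a homogeneous coclosed $G_2$-structure on $X_{k,l}$. The bundle $P_n\cong P_{-n}$ carries an irreducible invariant $G_2$-instanton exactly in the following situations:
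\begin{enumerate}
\item $\pm n=k-l$ and $\sigma_1(\varphi)>0$,
\item $\pm n=k+2l$ and $\sigma_2(\varphi)>0$,
\item $\pm n=-2k-l$ and $\sigma_3(\varphi)>0$.
\end{enumerate}
If $\sigma_j$ reaches zero from above along a continuous path in $\mathcal C$, then two irreducible instantons on the corresponding bundle converge to one and the same instanton, which is reducible and obstructed.
\end{theorem}

The proof in \cite{BO} sorts the invariant connections into seven cases, three of which involve an angle parameter. It expands the curvature in a real coframe and wedges with $\psi$ case by case. Obstructedness is then obtained from a separate linearization and a determinant. In our proof one normal form covers every bundle. The curvature is evaluated only on the three kinds of pairs of vectors that the equation involves, and each value is a single term. This gives the equations \eqref{eq:master}, from which everything else follows by inspection.

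The theorems above are due to Ball and Oliveira, who credit Walpuski with the interpretation of the merging. Like them, we start from Wang's description of invariant connections \cite{Wang}. The instanton equation on $X_{k,l}$ was written in a complex root basis earlier by Haupt, Ivanova, Lechtenfeld and Popov \cite[\S3]{HILP}, for gauge group $SU(3)$, and lemma \ref{lem:equation} is a form of their matrix equations. A related classification on the flag manifold $SU(3)/T^2$ is in \cite{BO2}. What we add is the normalization in lemma \ref{lem:normal}, which removes the commutators coupling different root spaces for all bundles at once.

The argument occupies sections \ref{sec:AW} and \ref{sec:gauge}. Section \ref{sec:exceptional} contains complements on $X_{1,-1}$ and $X_{1,1}$, including some solutions that are not listed in \cite{BO}.

\section{Aloff--Wallach spaces}\label{sec:AW}

In \ref{ss:geometry} we write the instanton condition in terms of root vectors, and in \ref{ss:connections} we put the invariant connections in normal form.

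\subsection{Roots and coclosed $G_2$-structures}\label{ss:geometry}

Indices are taken modulo $3$. Set
$$(k_1,k_2,k_3)=(k,l,m),\qquad w_j=k_j-k_{j+1},\qquad s=\sqrt{(k^2+l^2+m^2)/6}.$$
Thus $(w_1,w_2,w_3)=(k-l,\,k+2l,\,-2k-l)$. These numbers are nonzero and add up to zero, so
\begin{equation}\label{eq:noopposite}
w_i+w_j\neq0\qquad\text{for all } i,j .
\end{equation}
We work in $\mathfrak{sl}_3(\mathbb C)=\mathfrak{su}(3)\otimes\mathbb C$, where conjugation is $\bar X=-X^*$. Let $E_j$ be the matrix unit in position $(j,j+1)$, and put
$$K=\diag(k,l,m),\qquad Z=\diag(l-m,\,m-k,\,k-l).$$
The isotropy algebra is spanned by $iK$. Its orthogonal complement $\mathfrak m$ is the tangent space at the base point, and $\mathfrak m\otimes\mathbb C$ has basis $Z,E_j,E_j^*$. The $w_j$ are the isotropy weights, as $[K,E_j]=w_jE_j$. The three brackets we need are
\begin{equation}\label{eq:brackets}
[E_{j+1}^*,E_{j+2}^*]=-E_j,\quad\ [Z,E_j]=-3k_{j+2}E_j,\quad\ [E_j,E_j^*]=\frac{w_jK-k_{j+2}Z}{6s^2}.
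\end{equation}
The last one is the expansion of the diagonal matrix $[E_j,E_j^*]$ in the orthogonal basis $K,Z$, for which $\tr K^2=6s^2$ and $\tr Z^2=18s^2$.

Let $\xi=iZ/(3\sqrt2\,s)$, and let $\eta,\theta_j,\bar\theta_j$ be the basis dual to $\xi,E_j,\bar E_j$. Write $\theta_{123}=\theta_1\wedge\theta_2\wedge\theta_3$. The family $\mathcal C$ consists of the invariant $G_2$-structures
\begin{equation}\label{eq:phi}
\varphi=\sqrt2\,A_1A_2A_3\,(\theta_{123}+\bar\theta_{123})-iD\,\eta\wedge\sum_jA_j^2\,\theta_j\wedge\bar\theta_j ,
\end{equation}
where $A_1,A_2,A_3,D$ are nonzero real numbers. The associated metric is $D^2\eta^2+2\sum_jA_j^2|\theta_j|^2$. This is the family of \cite{BO}, where $(A_1,A_2,A_3)$ is called $(A,B,C)$, $\eta=\omega_4$ and $\sqrt2\,\theta_j=\omega_j+i\omega_{j+4}$. By \cite{CMS}, these structures are coclosed, and when $klm\neq0$ there are no other homogeneous coclosed ones. Lemma \ref{lem:all} shows that there are no others when $klm=0$ either. Put
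$$r_j=(A_{j+1}A_{j+2})^2,\qquad c_j=\frac{6sA_jD}{A_{j+1}A_{j+2}} .$$

\begin{lemma}\label{lem:equation}
Let $F$ be a $2$-form on $\mathfrak m$ with values in a real vector space, extended complex bilinearly. Up to nonzero constant factors and conjugation, the components of $F\wedge\psi$ are
\begin{equation}\label{eq:components}
F(Z,E_j)-c_jF(E_{j+1}^*,E_{j+2}^*)\quad(j=1,2,3),\qquad\quad \sum_jr_jF(E_j,E_j^*).
\end{equation}
\end{lemma}

\begin{proof}
Since $\ast\iota_v\varphi=\pm v^\flat\wedge\psi$, the components of $F\wedge\psi$ are the values of $F$ on the bivectors metrically dual to the forms $\iota_v\varphi$. Up to conjugation it is enough to take $v=E_j$ and $v=\xi$. The metric duals of $\eta,\theta_j,\bar\theta_j$ are $\xi/D^2$, $\bar E_j/A_j^2$, $E_j/A_j^2$, so by \eqref{eq:phi} the bivectors are
$$\frac{\sqrt2\,A_j}{A_{j+1}A_{j+2}}\,\bar E_{j+1}\wedge\bar E_{j+2}+\frac iD\,\xi\wedge E_j,\qquad\quad iD\sum_jA_j^{-2}\,E_j\wedge\bar E_j .$$
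Now substitute $\bar E_j=-E_j^*$ and $i\xi=-Z/(3\sqrt2\,s)$.
\end{proof}

\subsection{Invariant connections}\label{ss:connections}

A homogeneous $G$-bundle is associated with a homomorphism $\lambda$ from the isotropy circle to $G$, determined up to conjugacy. Wang's theorem \cite{Wang}, \cite[Ch.~II, \S11]{KN} states that its invariant connections correspond to the linear maps $\Lambda:\mathfrak{su}(3)\to\mathfrak g$ that extend $d\lambda$ and are equivariant for the circle. The curvature at the base point is
\begin{equation}\label{eq:curvature}
F(X,Y)=[\Lambda X,\Lambda Y]-\Lambda[X,Y].
\end{equation}
We extend $\Lambda$ complex linearly, so that $\Lambda(X^*)=(\Lambda X)^*$. Equivariance then reads
\begin{equation}\label{eq:equivariance}
[\Lambda K,\Lambda Z]=0,\qquad[\Lambda K,\Lambda E_j]=w_j\,\Lambda E_j .
\end{equation}

For $G=U(1)$, let $Q_n$ be the bundle with $\Lambda K=n$. For $G=SO(3)$, identify $\mathfrak g\otimes\mathbb C$ with $\mathfrak{sl}_2(\mathbb C)$, put
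$$H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad E=\begin{pmatrix}0&1\\0&0\end{pmatrix},$$
and let $P_n$ be the bundle with $\Lambda K=\frac n2H$. As $n$ runs through $\mathbb Z$ we obtain all homogeneous bundles for these two groups. Since $H$ is conjugate to $-H$, we have $P_n\cong P_{-n}$. By \eqref{eq:noopposite}, $n$ and $-n$ cannot both be among the $w_j$, so from now on we choose the sign of $n$ so that
\begin{equation}\label{eq:sign}
-n\notin\{w_1,w_2,w_3\}.
\end{equation}

\begin{lemma}\label{lem:normal}
The invariant connections on $P_n$ are, after a constant gauge transformation if $n=0$, those given by
\begin{equation}\label{eq:normal}
\Lambda K=\tfrac n2H,\qquad\Lambda Z=\tfrac p2H,\qquad\Lambda E_j=z_jE,
\end{equation}
where $p\in\mathbb R$, $z=(z_1,z_2,z_3)\in\mathbb C^3$, and $z_j=0$ unless $w_j=n$.
\end{lemma}

\begin{proof}
The operator $[\Lambda K,\cdot\,]$ has eigenvalues $0,n,-n$ on $H,E,E^*$, and no $w_j$ equals $0$ or $-n$. For $n\neq0$, \eqref{eq:equivariance} is therefore equivalent to \eqref{eq:normal}. For $n=0$ it says that all $\Lambda E_j$ vanish, and we diagonalize the Hermitian matrix $\Lambda Z$.
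\end{proof}

\section{Gauge theory on $X_{k,l}$}\label{sec:gauge}

We reduce the instanton equation in \ref{ss:reduction}, and in the remaining subsections read off theorems \ref{thm:intro1} and \ref{thm:intro2}.

\subsection{The instanton equation}\label{ss:reduction}

Define the following continuous functions on $\mathcal C$:
\begin{equation}\label{eq:sigma}
\Gamma=\sum_jr_jw_j,\quad\ \Delta=\sum_jr_jk_{j+2},\quad\ p_j=c_j-3k_{j+2},\quad\ \sigma_j=\tfrac12(w_j\Gamma-p_j\Delta).
\end{equation}
The functions $\Gamma,\Delta,\sigma_j$ are those of \cite{BO}. For instance, in the notation used there, $\sigma_1=3\left(\frac m2-s\frac{AD}{BC}\right)\Delta+\frac{k-l}2\Gamma$. The last bracket in \eqref{eq:brackets} gives
\begin{equation}\label{eq:rho}
6s^2\sum_jr_j[E_j,E_j^*]=\Gamma K-\Delta Z .
\end{equation}

\begin{proposition}\label{prop:master}
The connection \eqref{eq:normal} is a $G_2$-instanton if and only if
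\begin{equation}\label{eq:master}
(p-p_j)\,z_j=0\quad(j=1,2,3),\qquad\quad n\Gamma-p\Delta=12s^2\sum_jr_j|z_j|^2 .
\end{equation}
It is reducible if $z=0$ and irreducible otherwise.
\end{proposition}

\begin{proof}
The $\Lambda E_j^*$ are all multiples of $E^*$, so they commute. Hence \eqref{eq:curvature}, \eqref{eq:brackets} and \eqref{eq:rho} give
\begin{align*}
F(E_{j+1}^*,E_{j+2}^*)&=z_jE,\\
F(Z,E_j)&=(p+3k_{j+2})\,z_jE,\\
\sum_jr_jF(E_j,E_j^*)&=\Big(\sum_jr_j|z_j|^2-\frac{n\Gamma-p\Delta}{12s^2}\Big)H .
\end{align*}
Inserting these in \eqref{eq:components} yields \eqref{eq:master}. If $z=0$, then $\Lambda$ takes values in the Lie algebra of a circle, to which the connection reduces. If $z_j\neq0$, the first line shows that the complexified holonomy algebra contains $E$. It then contains $E^*$ as well, and so is $\mathfrak{sl}_2(\mathbb C)$.
\end{proof}

\subsection{Abelian instantons}

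\begin{theorem}\label{thm:abelian}
The invariant connections on $Q_n$ are given by $\Lambda K=n$, $\Lambda Z=p\in\mathbb R$, $\Lambda E_j=0$, and such a connection is a $G_2$-instanton if and only if $n\Gamma=p\Delta$. Consequently:
\begin{enumerate}
\item If $\Delta\neq0$, each $Q_n$ carries exactly one invariant instanton.
\item If $\Delta=0\neq\Gamma$, only $Q_0$ carries invariant instantons, and $p$ is arbitrary.
\item If $\Delta=\Gamma=0$, then $p$ is arbitrary on every $Q_n$. This happens precisely when $A_1^2=A_2^2=A_3^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
As $w_j\neq0$, \eqref{eq:equivariance} forces $\Lambda E_j=0$. So the first three components in \eqref{eq:components} vanish, and by \eqref{eq:rho} the last is $(p\Delta-n\Gamma)/6s^2$. The only linear relation among the $[E_j,E_j^*]$ is that their sum is zero. By \eqref{eq:rho} again, $\Gamma=\Delta=0$ therefore means $r_1=r_2=r_3$.
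\end{proof}

Since $\Delta$ is a nonzero polynomial in the $A_j$, theorem \ref{thm:intro1} follows.

\subsection{Non-Abelian instantons}

\begin{theorem}\label{thm:nonabelian}
The bundle $P_n$, with $n$ as in \eqref{eq:sign}, carries an irreducible invariant $G_2$-instanton if and only if $n=w_j$ and $\sigma_j(\varphi)>0$ for some $j$. The irreducible invariant instantons are exactly the connections \eqref{eq:normal} for which, for some such $j$,
\begin{equation}\label{eq:solutions}
p=p_j,\qquad 6s^2\sum_ir_i|z_i|^2=\sigma_j,\qquad z_i=0\ \text{ unless }\ (w_i,p_i)=(w_j,p_j).
\end{equation}
In particular, they include the two connections $\nabla^\pm$ with
\begin{equation}\label{eq:pm}
p=p_j,\qquad z_j=\pm\sqrt{\frac{\sigma_j}{6s^2r_j}},\qquad z_i=0\quad(i\neq j).
\end{equation}
\end{theorem}

\begin{proof}
An irreducible instanton has some $z_j\neq0$. For every such $j$ we have $n=w_j$ by lemma \ref{lem:normal} and $p=p_j$ by the first equation in \eqref{eq:master}. The left side of the second equation is then $2\sigma_j$. This gives \eqref{eq:solutions} and $\sigma_j>0$. Conversely, if $n=w_j$ and $\sigma_j>0$, then \eqref{eq:solutions} implies \eqref{eq:master} and $z\neq0$.
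\end{proof}

\begin{remark}
\begin{enumerate}
\item The formulas of \cite{BO} are recovered from \eqref{eq:pm} by putting $a_j^2=|z_j|^2/2$ and $b=-p/(6\sqrt2\,s)$. The sign of $b$ reflects the sign convention for connection forms used there.
\item Invariant gauge transformations multiply $z$ by a phase, so $\nabla^+$ and $\nabla^-$ are distinct but gauge equivalent. If $klm\neq0$ the $w_j$ are distinct, because $w_{j+1}-w_{j+2}=-3k_{j+2}$. Every irreducible invariant instanton on $P_{w_j}$ is then gauge equivalent to $\nabla^+$.
\end{enumerate}
\end{remark}

\subsection{Merging}

\begin{theorem}\label{thm:merge}
Let $n=w_j$, and let $\varphi(t)$ be a continuous path in $\mathcal C$ with $\sigma_j>0$ for $t<0$ and $\sigma_j=0$ at $t=0$. As $t\nearrow0$, both $\nabla^+$ and $\nabla^-$ converge smoothly to the connection $\nabla^0$ with $p=p_j$ and $z=0$. This is a reducible and obstructed $G_2$-instanton for $\varphi(0)$. If $\Delta\neq0$ at $t=0$, then $\nabla^0$ continues across $t=0$ as the unique reducible invariant instanton, given by $p=n\Gamma/\Delta$ and $z=0$.
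\end{theorem}

\begin{proof}
Everything except obstructedness is immediate from \eqref{eq:pm} and proposition \ref{prop:master}. At $t=0$, consider the line of connections $\nabla^0+\varepsilon a$ given by $p=p_j$, $z_j=\varepsilon$ and $z_i=0$ for $i\neq j$. Along it the first equations in \eqref{eq:master} hold, and the last fails only by a multiple of $\varepsilon^2$. So $F\wedge\psi=O(\varepsilon^2)$, that is, $d_{\nabla^0}a\wedge\psi=0$.

The section $d_{\nabla^0}^*a$ is invariant and $n\neq0$, so it is a constant multiple of $iH$. It is therefore parallel, whence $\|d_{\nabla^0}^*a\|^2=\langle a,d_{\nabla^0}d_{\nabla^0}^*a\rangle=0$. Thus $a$ is a nonzero solution of \eqref{eq:coker}.
\end{proof}

This completes the proof of theorem \ref{thm:intro2}.

\begin{remark}
The wording in \cite{BO} attaches ``reducible and obstructed'' to the whole range $\sigma_j\leq0$. What is proved there, as here, is obstructedness at $\sigma_j=0$, and \eqref{eq:master} shows why the statement has to be read in this way. If $\Delta=0$ and $\sigma_j<0$, then $n\Gamma<0$ and $P_n$ has no invariant instanton at all. If $\Delta\neq0$, the linearization of \eqref{eq:master} at the reducible instanton is
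$$\Delta\,\dot p=0,\qquad (2\sigma_i/\Delta)\,\dot z_i=0\quad\text{for those $i$ with } w_i=n,$$
so there is an invariant obstruction only when one of these $\sigma_i$ vanishes. If one adds gauge fixing to the deformation operator, its cokernel also contains the parallel sections, and in that weaker sense every reducible instanton is obstructed.
\end{remark}

\section{The exceptional spaces}\label{sec:exceptional}

In \ref{ss:X1-1} we treat the spaces with $klm=0$, which are all equivalent to $X_{1,-1}$. In \ref{ss:X11} we show what changes when $k,l,m$ are not distinct.

\subsection{The space $X_{1,-1}$}\label{ss:X1-1}

The classification in \cite{BO} is carried out for $\varphi\in\mathcal C$, and so is ours. On $X_{1,-1}$ there are invariant metrics which are not diagonal, see \cite{Rei}. The next lemma shows that they do not come from homogeneous coclosed structures, so that theorem \ref{thm:intro2} holds as stated on this space too. It is not used in section \ref{sec:gauge}, and we claim no novelty for it.

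\begin{lemma}\label{lem:all}
If $k,l,m$ are distinct, every homogeneous coclosed $G_2$-structure on $X_{k,l}$ lies in $\mathcal C$.
\end{lemma}

\begin{proof}
The vectors of $\mathfrak m$ fixed by the isotropy circle are the multiples of $\xi$. Hence, for some $D\neq0$ and some circle-invariant $SU(3)$-structure $(\omega,\Omega)$ on $\ker\eta$,
$$\varphi=\Re\Omega-D\,\eta\wedge\omega,\qquad\pm\psi=\tfrac12\omega^2+D\,\eta\wedge\Im\Omega .$$
The weights on vectors of type $(1,0)$ are $w_1,w_2,w_3$ up to signs. They add up to zero, so the signs agree. Replacing $(D,\omega,\Omega)$ by $(-D,-\omega,\bar\Omega)$ if necessary, we may take the signs positive. By \eqref{eq:noopposite}, the $(1,0)$-space is then spanned by the $E_j$, and $\Omega=u\,\theta_{123}$ for some $u\in\mathbb C$.

The periodic flow of $\xi$, acting on the right, preserves $\eta$ and $\Omega$. So $d\psi=0$ and Cartan's formula give $\frac12L_\xi\omega^2=D\,d\Im\Omega$. The left side averages to zero along the flow and the right side is invariant under it, so both vanish. Wedging with $\omega$ is injective on $2$-forms. Hence $\omega$ is invariant under the whole diagonal torus, and $\omega=i\sum_jA_j^2\,\theta_j\wedge\bar\theta_j$. Finally, the Maurer--Cartan equation gives $d\theta_{123}=\sum_j\theta_j\wedge\theta_{j+1}\wedge\bar\theta_j\wedge\bar\theta_{j+1}$, which is real and nonzero, so $u$ is real. Compatibility with $\omega$ fixes $|u|=2\sqrt2\,|A_1A_2A_3|$, and choosing the sign of $A_3$ we obtain \eqref{eq:phi}.
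\end{proof}

On $X_{1,-1}$ we have $w_2=w_3=-1$. When also $p_2=p_3$ and $\sigma_2>0$, the solutions \eqref{eq:solutions} form a $3$-sphere, and so a $2$-sphere modulo invariant gauge transformations. Those with $z_2z_3\neq0$ are not listed in \cite{BO}, though the existence criterion is unaffected.

\begin{example}
On $X_{1,-1}$ take $(A_1,A_2,A_3,D)=(1,\sqrt2,1,\sqrt6)$. Then $p_2=p_3=9$, $\Gamma=1$, $\Delta=-1$ and $\sigma_2=\sigma_3=4$. The irreducible invariant instantons on $P_{-1}$ are given by $p=9$ and $|z_2|^2+2|z_3|^2=2$.
\end{example}

\subsection{The space $X_{1,1}$}\label{ss:X11}

Here the weights are $0,3,-3$. Lemma \ref{lem:equation} still holds, but \eqref{eq:noopposite} fails, and on $P_3$ the $\Lambda E_j$ need not commute. We do not classify the instantons on this space. The following example shows that the commutators produce additional solutions.

\begin{example}
Take $A_1=D=\sqrt2$ and $A_2=A_3=1$, so that $(c_1,c_2,c_3)=(12,6,6)$, $r_2=r_3$ and $\Gamma=0$. With $y=\sqrt{3/8}$, the map
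$$\Lambda K=\tfrac32H,\qquad\Lambda Z=0,\qquad(\Lambda E_1,\Lambda E_2,\Lambda E_3)=(\tfrac14H,\ yE,\ yE^*)$$
satisfies \eqref{eq:equivariance}. For $j=1,2,3$ respectively, \eqref{eq:curvature} gives
$$F(Z,E_j)=-\tfrac32H,\ \ 3yE,\ \ 3yE^*,\qquad\quad F(E_{j+1}^*,E_{j+2}^*)=-\tfrac18H,\ \ \tfrac y2E,\ \ \tfrac y2E^* ,$$
and $\sum_jr_jF(E_j,E_j^*)=(r_2-r_3)y^2H-\frac14\Gamma H=0$. So all the components \eqref{eq:components} vanish. The values of $F$ span $\mathfrak{sl}_2(\mathbb C)$, so this is an irreducible invariant $G_2$-instanton on $P_3$.

The $G_2$-structure chosen here is the nearly parallel one inducing the tri-Sasakian metric. The example is therefore an exception to the statement in \cite[\S5]{BO} that this structure has no irreducible invariant $SO(3)$-instantons. The connections on $P_3$ considered there all have $\Lambda E_3=0$.
\end{example}

\section{Questions for further work}

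\begin{enumerate}
\item Lemma \ref{lem:equation} holds for every gauge group. For which groups and homogeneous bundles does equivariance alone force the $\Lambda E_j$ to commute?
\item For $\sigma_j\neq0$, when does the reducible instanton on $P_{w_j}$ have obstructions that are not invariant?
\end{enumerate}

\end{document}
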